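\documentclass[10pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\m{\mathbb}
\def\mc{\mathcal}

\begin{document}
\title{A canonical map of degree $24$ from a Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rito's theorem that there is a complex surface with $p_g=3$, $q=0$ and $K^2=24$
whose canonical map has degree $24$ onto $\m P^2$. Our surface is the quotient by $-1$ of a general divisor
of type $(2,2,2)$ in the cube of an elliptic curve.
\end{abstract}

\section{Introduction}

Consider the canonical map $\phi$ of a smooth minimal surface $S$ of general type.
When $\phi$ is generically finite, its degree $d$ is bounded independently of $S$.

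\begin{theorem}[\cite{Be}]
Assume that $\phi(S)$ has dimension $2$. Then its geometric genus is $0$ or $p_g(S)$,
and accordingly $d\leq 36$ or $d\leq 9$.
\end{theorem}

Large degrees have been hard to realize. The early examples are due to Persson \cite{Pe} ($d=16$)
and Tan \cite{Ta} ($d=9$). Later ones include those of Gleissner, Pignatelli and Rito \cite{GPR}
($d=32$, and $d=24$ with $q=1$) and of Nguyen Bin \cite{Ng} ($d=20$); see \cite{MP} for a survey.
The degree $24$ was first reached by Rito.

\begin{theorem}[\cite{Ri}]\label{main}
There exists a smooth minimal surface $S$ of general type with $p_g(S)=3$, $q(S)=0$ and $K_S^2=24$
whose canonical map has degree $24$ onto $\m P^2$.
\end{theorem}

Rito's surface is a $\m Z_2^4$-covering of the plane, branched on four lines and two singular curves of degrees
$6$ and $7$. The existence of these curves and the absence of canonical base points are checked with Magma.
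The same invariants and degree also occur in Fallucca's computer classification of product-quotient surfaces
\cite[Table 1, no.~376]{Fa}, for the resolution of an $8$-nodal quotient of a product of curves by $S_3\times\m Z_3^2$.

Here we prove Theorem \ref{main} by dividing a smooth surface in an abelian threefold by the involution $-1$,
acting freely. The $1$-forms $dz_i$ change sign, which makes the quotient regular.
The $2$-forms $dz_i\wedge dz_j$ are invariant and have no common zero, which makes its canonical system
base point free. We need no building data, no resolution of singularities and no computer.
The proof uses only textbook results, chiefly the theorems of Bertini, Lefschetz and Riemann--Roch.

The ingredients are not new. It is folklore that the Gauss map of an ample divisor in an abelian variety
is given by canonical forms \cite[Lemma 6.1]{Ca}, and Catanese and Schreyer \cite[\S 6]{CS}
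use the action of $-1$ on the canonical forms of such a divisor.
Our model is the theta divisor $\Theta$ of a non-hyperelliptic curve of genus $3$. Its Gauss map factors through
$\Theta/\pm1$, a surface with $p_g=3$, $q=0$ and $K^2=3$ (see \cite{MSV} and \cite[Example 4.3]{MP}).
Inoue \cite{In} divided special divisors of type $(2,2,2)$ in a product of three elliptic curves by a group $\m Z_2^3$
containing $-1$, and his quotients are the Burniat surfaces \cite{BC}. So some of our surfaces
are implicit in his work as intermediate quotients. We have not found these ideas applied to Theorem \ref{main} elsewhere.

\bigskip
\noindent{\bf Notation}

Varieties are complex and projective, and differential forms are holomorphic.
For an abelian threefold $A=\m C^3/\Lambda$, we write $z_1,z_2,z_3$ for the coordinates of $\m C^3$
and $\iota$ for the involution $a\mapsto -a$. The fixed locus of $\iota$ is the finite set $A[2]$ of $2$-torsion points.

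\section{Surfaces in abelian threefolds}

The following facts are standard.

\begin{proposition}\label{prop}
Let $X$ be a smooth ample divisor in an abelian threefold $A$. Then:
\begin{enumerate}
\item[{\rm (a)}] $X$ is connected, and the restrictions of $dz_1,dz_2,dz_3$ span $H^0(X,\Omega^1_X)$;
\item[{\rm (b)}] $K_X$ is ample, $K_X^2=X^3$ and $\chi(\mc O_X)=X^3/6$;
\item[{\rm (c)}] the restrictions to $X$ of the three forms $dz_i\wedge dz_j$, $i<j$, have no common zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The Lefschetz theorem for a smooth ample divisor \cite[Chapter 1, \S 2]{GH} says that the restriction
$H^k(A,\m C)\to H^k(X,\m C)$ is bijective for $k<\dim X=2$. The case $k=0$ gives connectedness.
The case $k=1$ gives the claim on $1$-forms, because restriction respects the Hodge decomposition.

(b) As $K_A$ is trivial, adjunction gives $\mc O_X(K_X)\cong\mc O_A(X)|_X$. Hence $K_X$ is ample and $K_X^2=X^3$.
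By Riemann--Roch \cite[\S 3.6]{BL}, $\chi(\mc O_A(D))=D^3/6$ for every divisor $D$ on $A$, so
$$\chi(\mc O_X)=\chi(\mc O_A)-\chi(\mc O_A(-X))=X^3/6.$$

(c) At any point $p\in X$, the forms $dz_1,dz_2,dz_3$ span $T_p^*A$, and therefore also its two-dimensional quotient $T_p^*X$.
Two of them are then a basis of $T_p^*X$, and their wedge product does not vanish at $p$.
\end{proof}

\section{The construction}

\noindent{\bf Step 1} (Construction)\\
Fix an elliptic curve $E$ and let $x:E\to E/\pm1\cong\m P^1$ be the quotient map.
Put $A:=E\times E\times E$. The morphism
$$f:=x\times x\times x:A\longrightarrow\m P^1\times\m P^1\times\m P^1$$
is finite of degree $8$ and satisfies $f\circ\iota=f$.
Take a general member $H$ of the very ample system $|\mc O(1,1,1)|$ and set
$$X:=f^*H.$$
Then $X$ is ample and $\iota$-invariant, and
$$X^3=8H^3=8\cdot 6=48.$$
The system $f^*|\mc O(1,1,1)|$ has no base points. So its general member $X$ is smooth, by Bertini's theorem,
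and misses the finite set $A[2]$. Thus Proposition \ref{prop} applies to $X$, and $\iota$ acts freely on $X$.
The quotient
$$S:=X/\iota$$
is a smooth connected surface, and $\pi:X\to S$ is an \'etale double covering.

\bigskip
\noindent{\bf Step 2} (Invariants)\\
By Proposition \ref{prop}(b), the divisor $K_X=\pi^*K_S$ is ample, $K_X^2=48$ and $\chi(\mc O_X)=8$.
Hence $K_S$ is ample, so $S$ is minimal of general type.
Both $K^2$ and $\chi(\mc O)$ are multiplied by the degree in an \'etale covering, whence
$$K_S^2=24,\qquad \chi(\mc O_S)=4.$$
A $1$-form on $S$ pulls back to an $\iota$-invariant $1$-form on $X$.
But $\iota^*dz_i=-dz_i$, so $\iota$ acts as $-1$ on $H^0(X,\Omega_X^1)$ by Proposition \ref{prop}(a). Therefore
$$q(S)=0,\qquad p_g(S)=\chi(\mc O_S)-1+q(S)=3.$$

\bigskip
\noindent{\bf Step 3} (The canonical map)\\
The forms $dz_i\wedge dz_j$ are $\iota$-invariant, so their restrictions to $X$ are pullbacks of $2$-forms $\omega_{ij}$ on $S$.
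By Proposition \ref{prop}(c), the $\omega_{ij}$ have no common zero.
Thus $|K_S|$ is base point free, and the canonical map is a morphism
$$\phi:S\longrightarrow\m P^2\qquad\text{with}\qquad\phi^*\mc O_{\m P^2}(1)\cong\mc O_S(K_S).$$

\bigskip
\noindent{\bf Step 4} (Conclusion)\\
Since $K_S$ is ample, $\phi$ contracts no curve. It is therefore finite and surjective, and
$$\deg(\phi)=\left(\phi^*\mc O_{\m P^2}(1)\right)^2=K_S^2=24.$$
This proves Theorem \ref{main}.\qed

\bigskip
The two remarks below are not needed for the theorem.

\begin{remark}\label{gauss}
Two ample curves on a surface always meet, so the $\omega_{ij}$, having no common zero, are linearly independent.
They are thus a basis of $H^0(S,K_S)$, and $\phi\circ\pi$ is the Gauss map $p\mapsto T_pX\subset\m C^3$.

Steps 2--4 apply to any smooth, ample, $\iota$-invariant divisor $X$ in an abelian threefold $A$
such that $X^3=48$ and $X\cap A[2]=\emptyset$. For instance, if $\Theta$ is an irreducible symmetric divisor giving a
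principal polarization of $A$, then $|2\Theta|$ embeds the Kummer threefold $A/\iota$ in $\m P^7$ \cite[\S 4.8]{BL}.
Its general hyperplane section is a surface as in Theorem \ref{main}.
\end{remark}

\begin{remark}
Besides being a $\m Z_2^4$-covering, the surface in \cite{Ri} has a canonical map which factors through
a $24$-nodal surface with $K^2=6$, itself of degree $2$ over a Kummer surface.
Inoue's choice of $H$ gives our surface the same features.

Let $t\in E$ have order $2$. Translation by $t$ induces an involution of $E/\pm1$, so we can choose the coordinate
on $\m P^1$ such that $x(a+t)=-x(a)$. The two zeros and two poles of $x$ are then the four solutions of $2a=t$.
They are simple and are not $2$-torsion points. Write $x_i$ for the coordinate on the $i$-th factor, and let $H$
be the closure of
$$x_1x_2x_3=c,\qquad c\in\m C^*\ \text{general}.$$
The base locus of the resulting pencil on $A$ consists of the points where one $x_i$ is $0$ and another is $\infty$,
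so it misses $A[2]$. Near a point with $x_1=0$ and $x_2=\infty$, say, $X$ has equation $ux_1-cvx_2^{-1}=0$, where $x_3=(u:v)$.
Since $x_1$ and $x_2^{-1}$ are local coordinates on the first two factors, $X$ is smooth there.
It is smooth elsewhere by Bertini's theorem, and it misses $A[2]$. So Steps 2--4 apply.

The sign changes of the three factors and the translations by
$$T:=\{0,\ (t,t,0),\ (t,0,t),\ (0,t,t)\}$$
generate a group $\m Z_2^5$ which acts on $X$ and contains $\iota$. The quotient is the closure of $y_1y_2y_3=c^2$ in $(\m P^1)^3$,
where $y_i=x_i^2$. This is the plane blown up at three points, and $S$ is a $\m Z_2^4$-covering of it.

Translations preserve the $\omega_{ij}$. By Remark \ref{gauss}, $\phi$ therefore factors through
the $\m Z_2^2$-quotient $U:=S/T$, which has $p_g=3$ and $q=0$.
The fixed points of $(t,t,0)$ on $S$ come from the points $a\in X$ with $2a=(t,t,0)$.
These are the $2\cdot 4\cdot 4=32$ points with $\{x_1,x_2\}=\{0,\infty\}$ and $2a_3=0$.
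So the three involutions in $T$ have disjoint sets of $16$ fixed points on $S$.
Hence $U$ has exactly $3\cdot16/2=24$ singular points, all nodes, and $K_U^2=24/4=6$.

Lastly, the projection $X\to E\times E$ to the first two factors has degree $2$, and the group generated by $\iota$ and $T$
acts faithfully on $E\times E$. Passing to quotients, we get a generically $2:1$ morphism from $U$ onto the
Kummer surface $(E'\times E')/\pm1$, where $E':=E/\langle t\rangle$.
\end{remark}

\end{document}
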